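# The three-boson radius expanded around the unitarity limit to N²LO: Application to the ⁴He trimer

Claude

*Autonomous unpublished manuscript*

## Abstract

The radius of a three-boson bound state is derived in Short-Range Effective Field Theory (SREFT) through next-to-next-to-leading order (N²LO) around the unitarity limit, with the cutoff removed analytically. At next-to-leading order (NLO), the scattering-length and effective-range corrections are obtained in closed form. At N²LO an energy-dependent three-body force enters, but at fixed binding energy it changes only the normalization of the state. It therefore cancels in the ratio of the radius to the atom-dimer asymptotic normalization coefficient, and all coefficients of this ratio are computed through second order. For the ⁴He trimer the radius is 4.63, 5.85, and 6.30 Å at successive orders, compared with 6.326 Å from the LM2M2 potential. The discrepancy of about 10% in the recent NLO calculation of Wu, Lin, van Kolck, and König falls to the percent level, and the estimated truncation error is three times smaller.

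## I. Introduction

Bosons with a large scattering length $a_2$ and a small effective range $r_2$ can be described by perturbing around the unitarity limit [1, 2]. The only parameter at leading order (LO) belongs to a three-body force [3, 4].

Wu, Lin, van Kolck, and König [1] recently carried this expansion to NLO for ⁴He clusters. By extrapolating numerical results in the cutoff, they found a trimer radius of $5.7(1)\pm0.6$ Å, where the second error is from truncation. A direct calculation with the LM2M2 potential gives 6.326 Å [5]. An earlier NLO calculation, with $a_2$ resummed and different input, corresponds to 5.94 Å [6]. Its authors called for the next order and noted the obstacle: a second three-body force appears there [7, 8] and needs another datum.

For nucleons, the triton radius has been computed numerically to N²LO away from unitarity [9], and its first-order range correction has been studied at unitarity [10]. For bosons, the first-order range correction to the hyperradial potential is known [11]. To our knowledge, neither an N²LO radius for bosons nor a closed form at NLO has been given.

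We obtain both here. The second datum is the atom-dimer asymptotic normalization coefficient (ANC) $A_3$, a choice inspired by the use of the deuteron residue in Ref. [12]. Let $\kappa$ be the trimer binding momentum, $A_2$ the dimer ANC, and

$$\alpha=\frac1{\kappa a_2},\qquad \rho=\frac{\kappa r_2}{2}.$$

Our main result for the rms distance $r_3$ of an atom from the center of mass is

$$
r_3=\frac{0.15252}{\kappa}\,\frac{A_3}{A_2}\Big[1+1.277\,\alpha-0.0007\,\rho+1.143\,\alpha^2+0.328\,\alpha\rho-0.094\,\rho^2+\dots\Big].\tag{1}
$$

Section II expresses the radius and the ANC through the modes of the unitarity problem, and Sec. III constructs the wave function to second order. Renormalization is discussed in Sec. IV, results in Sec. V, and conclusions in Sec. VI. Appendix A evaluates the second moment and Appendix B the remaining integrals.

## II. Short-Range EFT in the rapidity representation

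### A. Bound-state equation

We set $\hbar=m=1$ and use the Jacobi coordinates $\mathbf x=\mathbf r_1-\mathbf r_2$ and $\mathbf y=(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt3$. With $R^2=x^2+y^2$, the radius is given by $r_3^2=\langle R^2\rangle/6$. The energy $-\kappa^2$ is held fixed at every order.

As $x\to0$, the wave function behaves as $\Psi\to g(y)/x$. Let $\tilde g(q)$ be the Fourier transform of $g$. Following Refs. [13], we put $q=\kappa\sinh\xi$ and define the odd function $\psi(\xi)=q\sqrt{\kappa^2+q^2}\,\tilde g(q)$.

The Skorniakov–Ter-Martirosian equation with $k\cot\delta=-1/a_2+r_2k^2/2$ then reads

$$
(1-\hat T)\psi=V\psi,\qquad V=\alpha\,\mathrm{sech}\,\xi+\rho\cosh\xi,\tag{2}
$$

$$
\hat T\psi(\xi)=\frac{4}{\sqrt3\,\pi}\int_{-\infty}^{\infty}d\xi'\,\ln\frac{2\cosh(\xi-\xi')+1}{2\cosh(\xi-\xi')-1}\,\psi(\xi').
$$

Three-body forces are addressed in Sec. IV. The modes $S_s=\sin(s\xi)/\sinh(\pi s/2)$ diagonalize $\hat T$, with eigenvalue

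$$
T(s)=\frac{8}{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)},\qquad M(s)\equiv1-T(s).\tag{3}
$$

The positive real zero of $M$ is $s_0=1.006238$. We abbreviate

$$z=\sinh^2\frac{\pi s}2,\qquad \lambda(s)=s\coth\frac{\pi s}{2}\,M(s).$$

A prime means evaluation at $s'$, a subscript 0 means evaluation at $s_0$, and a dot means $d/ds$.

Multiplication by the two terms of $V$ acts on the modes as

$$
\mathrm{sech}\,\xi\;S_s=\int_0^\infty\frac{z'\,S_{s'}}{1+z+z'}\,ds',\qquad \cosh\xi\;S_s=\mathcal DS_s,\tag{4}
$$

$$
\mathcal Df(s)\equiv\frac i2\coth\frac{\pi s}{2}\,\big[f(s+i)-f(s-i)\big].
$$

The first identity follows from $\int e^{ik\xi}\,\mathrm{sech}\,\xi\,d\xi=\pi\,\mathrm{sech}(\pi k/2)$, and the second from the addition theorem.

### B. Norm and second moment

The mode $S_s$ corresponds to $g=K_{is}(\kappa y)/(2\pi^2y)$, by the sine transform of $K_{is}$ [14]. The full wave function is a product solution of the type used in Ref. [15],

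$$
\Psi_s=\frac{K_{is}(\kappa R)}{2\pi^2R^2}\,\Phi_s,\qquad
\Phi_s=\sum_{i=1}^3\frac{\sinh[s(\pi/2-\theta_i)]}{\sinh(\pi s/2)\sin\theta_i\cos\theta_i},
$$

where $\tan\theta_i=x_i/y_i$.

Near $x=0$ one has $\Psi_s\to g(y)\,[1/x-\lambda(s)/y]$. Green's identity on the hypersphere therefore gives

$$\int d\Omega\,\Phi_s\Phi_{s'}=48\pi^2\,\frac{\lambda-\lambda'}{s^2-s'^2}.$$

The radial integrals are [14]

$$
\int_0^\infty t^kK_{is}(t)K_{is'}(t)\,dt=\frac{2^{k-2}}{k!}\prod_{\pm,\pm}\Gamma\Big(\frac{k+1\pm is\pm is'}{2}\Big).\tag{5}
$$

The effective range adds a probability $-2\pi r_2\,g^2(y)\,d^3y$ at $x=0$ for each pair. This is the contribution of the dimer field. The norm thus involves Eq. (5) with $k=1$ and $k=0$, and the second moment involves $k=3$ and $k=2$.

Removing the common factor $3/(2\pi\kappa^2)$, we find

$$
6\kappa^2r_3^2=\frac{\mathcal S}{\mathcal N},\qquad
\mathcal N=(n-2\rho j)[\psi,\psi],\qquad
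\mathcal S=(\sigma-2\rho Qj)[\psi,\psi].\tag{6}
$$

These bilinear forms are specified by their values on a pair of modes $S_s,S_{s'}$:

$$
n=\pi\frac{\lambda-\lambda'}{z-z'},\qquad j=\frac{\pi}{1+z+z'},\qquad \sigma=Pn,
$$

$$
P=\frac23\Big[1+\frac{(s+s')^2}{4}\Big]\Big[1+\frac{(s-s')^2}{4}\Big],\qquad
Q=\frac18\big[1+(s+s')^2\big]\big[1+(s-s')^2\big].
$$

### C. Asymptotic normalization

For $a_2>0$, let $\gamma$ be the dimer binding momentum. The dimer wave function $\Psi_2$ has the tail $A_2e^{-\gamma x}/(\sqrt{4\pi}\,x)$, with $A_2^2=2\gamma/(1-\gamma r_2)$.

Let $Y=\sqrt3\,y/2$ be the atom-dimer distance and $p^2=\kappa^2-\gamma^2$. As in Ref. [5], the trimer is normalized with the measure $d^3x\,d^3Y$, and its ANC is defined by

$$\Psi\to A_3\,\Psi_2(x)\,\frac{e^{-py}}{\sqrt{4\pi}\,Y}.$$

Equation (2) can be written as

$$
\tilde g(q)=\frac{\hat T\psi}{q\big[\sqrt{\kappa^2+q^2}-1/a_2-r_2(\kappa^2+q^2)/2\big]}.
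$$

This has a pole at $q=ip$, that is, at $\xi=i(\pi/2-\epsilon)$ with $\sin\epsilon=\gamma/\kappa$. Denoting by $i\chi$ the value of $\hat T\psi$ there, we get $g\to A_2^2\chi\,e^{-py}/(4\pi py)$. Hence

$$
\frac{A_3^2}{A_2^2}=\frac{4\pi}{3\sqrt3}\,\frac{\chi^2}{(1-\gamma^2/\kappa^2)\,\mathcal N},\qquad
\chi[S_s]=T(s)\Big[\cosh s\epsilon-\coth\frac{\pi s}{2}\sinh s\epsilon\Big].\tag{7}
$$

Eliminating $\mathcal N$ between Eqs. (6) and (7) gives

$$
r_3^2=\frac{\sqrt3}{8\pi\kappa^2}\,\frac{A_3^2}{A_2^2}\Big(1-\frac{\gamma^2}{\kappa^2}\Big)\frac{\mathcal S}{\chi^2}.\tag{8}
$$

Through second order, $\epsilon=\gamma/\kappa=\alpha$. The factor $A_2$ is kept at its physical value.

## III. Perturbative solution

We expand

$$\psi=S_{s_0}+\alpha\psi_\alpha+\rho\psi_\rho+\alpha^2\psi_{\alpha\alpha}+\alpha\rho\,\psi_{\alpha\rho}+\rho^2\psi_{\rho\rho}+\dots$$

and label the coefficients of $\mathcal S$, $\mathcal N$, and $\chi$ in the same way. Adding a multiple of $S_{s_0}$ at any order only rescales $\psi$, which does not affect Eqs. (6)–(8). We may therefore invert $M$ with principal values (PV) and Hadamard finite parts (FP).

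### A. LO

For $\psi=S_{s_0}$ we have $\chi=1$, $\mathcal N=n_0=s_0\dot M_0/z_0$, and $\mathcal S=\sigma_0=\frac23(1+s_0^2)n_0$. This reproduces the known relation $\kappa^2r_3^2=(1+s_0^2)/9$ [4].

The higher orders involve the constants

$$
z_0=5.410256,\qquad \dot M_0=1.352785,\qquad c_0\equiv\coth\frac{\pi s_0}{2}=1.088501,
$$

$$
\eta\equiv\frac{j_0}{n_0}=\frac{\pi z_0}{s_0\dot M_0\cosh\pi s_0}=1.056336 .
$$

With $s_+=s_0+i$ and $s_{++}=s_0+2i$, we also need

$$
\mu=\mu_1+i\mu_2\equiv\frac1{M(s_+)}=0.477325-0.547673\,i,
$$

$$
\nu\equiv\frac1{M(s_{++})}=0.544894-0.048314\,i .
$$

### B. NLO

Define the average

$$
\langle f\rangle=\mathrm{PV}\!\int_0^\infty b(s)f(s)\,ds,\qquad b(s)=\frac{z}{M(s)\,(1+z+z_0)} .
$$

Equations (2) and (4) give

$$
\psi_\alpha=\langle S_s\rangle,\qquad \psi_\rho=-c_0\,\mathrm{Im}\,[\mu S_{s_+}].\tag{9}
$$

Appendix A shows that

$$
\mathcal N_\alpha=j_0,\qquad \mathcal N_\rho=0,\qquad
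\mathcal S_\alpha=\frac{7+12s_0^2}{8}\,j_0,\qquad
\mathcal S_\rho=\frac{1+2s_0^2}{2}\,j_0 .\tag{10}
$$

The NLO radius is therefore

$$
\kappa r_3=\frac{\sqrt{1+s_0^2}}{3}\left[1+\eta\,\frac{5(1+4s_0^2)\,\alpha+12(1+2s_0^2)\,\rho}{32(1+s_0^2)}\right]
=0.47288\,\big[1+0.41417\,\alpha+0.59542\,\rho\big].\tag{11}
$$

This holds for either sign of $a_2$.

For the ANC we use $T/M=1/M-1$ and obtain

$$\chi_\alpha=\langle T\rangle-s_0c_0,\qquad \chi_\rho=-c_0\mu_2 .$$

With $\langle T\rangle$ from Appendix B,

$$
\frac{A_3}{A_2}=3.1003\,\big[1-0.8628\,\alpha+0.5961\,\rho\big].\tag{12}
$$

### C. N²LO

The second-order terms solve

$$
M\psi_{\alpha\alpha}=\mathrm{sech}\,\xi\,\psi_\alpha,\qquad
M\psi_{\alpha\rho}=\cosh\xi\,\psi_\alpha+\mathrm{sech}\,\xi\,\psi_\rho,\qquad
M\psi_{\rho\rho}=\cosh\xi\,\psi_\rho .
$$

Two sources are evaluated by taking $s\to s_+$ in Eq. (4), where $1+z\to-z_0+i0$:

$$
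\mathrm{sech}\,\xi\,\psi_\rho=\mu_1S_{s_0}-c_0\mu_2\,\mathrm{PV}\!\int_0^\infty\frac{z\,S_s}{z-z_0}\,ds,
$$

$$
\cosh\xi\,\psi_\rho=\frac{\mu_1}{2}S_{s_0}-\frac12\mathrm{Re}\,[\mu S_{s_{++}}].
$$

The resonant source $S_{s_0}$ is inverted using $(1-\hat T)\dot S_{s_0}=\dot M_0S_{s_0}$. Let $h(s)$ be the average of $z/(1+z+z')$ over $s'$. Then

$$
\begin{aligned}
\psi_{\alpha\alpha}&=\mathrm{PV}\!\int_0^\infty\frac{h(s)\,S_s}{M(s)}\,ds,\\
\psi_{\alpha\rho}&=\frac{\mu_1}{\dot M_0}\dot S_{s_0}-c_0\mu_2\,\mathrm{FP}\!\int_0^\infty\frac{z\,S_s\,ds}{(z-z_0)M(s)}+\big\langle\mathcal D[S/M]\big\rangle,\\
\psi_{\rho\rho}&=\frac{\mu_1}{2\dot M_0}\dot S_{s_0}-\frac12\mathrm{Re}\,[\mu\nu S_{s_{++}}].
\end{aligned}\tag{13}
$$

Inserting Eqs. (9) and (13) into Eq. (7), with $\dot T_0=-\dot M_0$, gives

$$
\chi_{\alpha\alpha}=K-J+\frac{s_0^2}{2},\qquad
\chi_{\alpha\rho}=L-c_0\mu_2G-1+s_0\mu_2,\qquad
\chi_{\rho\rho}=-\frac12\mathrm{Re}\,(\mu\nu),\tag{14}
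$$

where

$$
J=\Big\langle Ts\coth\frac{\pi s}{2}\Big\rangle,\qquad L=\big\langle\mathcal D[1/M]\big\rangle,
$$

$$
K=\mathrm{PV}\!\int_0^\infty\frac{hT}{M}\,ds,\qquad
G=\mathrm{FP}\!\int_0^\infty\frac{zT\,ds}{(z-z_0)M}.
$$

The second moment involves $I_k=\langle(s^2-s_0^2)^k/(1+z+z_0)\rangle$ and the derivative $\dot\sigma_0$ of $\sigma(s,s)$ at $s_0$. Appendix A gives

$$
\mathcal S_{\alpha\alpha}=s_0^2\eta^2\sigma_0+\frac\pi4\big[(7+12s_0^2)I_0+6I_1-I_2\big],\tag{15}
$$

$$
\mathcal S_{\alpha\rho}=\pi\big[(1+2s_0^2)I_0+I_1\big]+\frac{\mu_1\dot\sigma_0}{\dot M_0}-\frac{2s_0}{z_0}\Big(\mu_2+\frac{s_0\mu_1}{3}\Big),\tag{16}
$$

$$
\frac{\mathcal S_{\rho\rho}}{\sigma_0}=\frac{\mu_1\dot\sigma_0}{2\dot M_0\sigma_0}+\frac{\mu_1-s_0\mu_2}{s_0\dot M_0}
+\frac{\mathrm{Im}(\mu s_{++}^2)+\frac{c_0}{2}\mathrm{Re}\big[\mu^2s_{++}\dot\lambda(s_+)\big]-6\,\mathrm{Re}(\mu s_+)}{(1+s_0^2)\dot M_0}.\tag{17}
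$$

Numerically, $\dot\sigma_0/\sigma_0=-1.83099$. The five terms of Eq. (17), in order, are $-0.32303$, $0.75551$, $1.30666$, $0.45879$, and $-2.26551$. With the integrals of Appendix B,

$$
\begin{aligned}
\mathcal S/\sigma_0&=1+1.8847\,\alpha+1.1908\,\rho+3.494\,\alpha^2+1.483\,\alpha\rho-0.0676\,\rho^2,\\
\chi&=1-0.3347\,\alpha+0.5961\,\rho+0.087\,\alpha^2-0.909\,\alpha\rho-0.1168\,\rho^2 .
\end{aligned}\tag{18}
$$

Substituting these into Eq. (8) and expanding the square root yields Eq. (1).

## IV. Renormalization

### A. Counterterms

We now show that, within the standard SREFT power counting [7, 8], no omitted interaction changes Eq. (1).

**Wave function.** At order $\rho^n$ the modes have $|\mathrm{Im}\,s|\le n$, so the integral in Eq. (2) requires a cutoff $\Lambda$. For odd $\psi$ and large $\xi'$, its kernel is proportional to $e^{-\xi'}\sinh\xi+O(e^{-3\xi'})$. For $n\le2$, the cutoff integral therefore differs from the analytic continuation in Eq. (3) only by a multiple of $\sinh\xi$, up to terms that vanish as $\Lambda\to\infty$.

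A contact three-body force adds a term of exactly this form. At the fixed energy $-\kappa^2$ this is true whether or not the force depends on energy. Requiring a bound state at that energy makes the two terms cancel.

What remains free at each order is a solution of $M\psi=0$. Apart from $\pm s_0$, the zeros of $M$ have $|\mathrm{Im}\,s|\ge4$ [4]. Such modes are generated at the cutoff with relative size at most $(r_2\Lambda)^2(q/\Lambda)^4$, which vanishes at fixed $q$. Equations (9) and (13) are thus the renormalized wave function, up to normalization.

**Norm and second moment.** At order $\rho^n$, the small-$R$ integrands of $\mathcal N$ and $\mathcal S$ scale as $R^{1-n}$ and $R^{3-n}$, up to logarithms.

The norm converges at NLO and diverges logarithmically at N²LO. This divergence is absorbed by the energy-dependent three-body force [7, 8], whose energy derivative adds an unknown constant to $\mathcal N$.

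The second moment converges at both orders. The new force is located at $R=0$ and does not contribute to it. Since Eq. (8) does not contain $\mathcal N$, the unknown constant drops out.

**Other operators.** The shape parameter and the two-body operator describing the intrinsic size of the pair both carry three powers of the range, so they enter at N³LO. The analogous three-body size operator carries four.

### B. ⁴He input

For LM2M2 with $\hbar^2/m=12.12$ K Å², Ref. [5] gives $B_2=1.30348$ mK, $B_3=126.40$ mK, and $A_3=0.562$ Å$^{-1/2}$. We take $r_2=7.326$ Å, as in Ref. [1]. These values imply

$$
\kappa=0.102123\ \text{Å}^{-1},\qquad a_2=100.2\ \text{Å},\qquad A_2=0.14982\ \text{Å}^{-1/2},
$$

so that $\alpha=0.0977$ and $\rho=0.3741$.

## V. Results

### A. Comparison with numerical calculations

Reference [1] provides two tests of the scattering-length terms. With only $a_2$ included at NLO, its radius grows by a factor $4.793/4.605=1.041$. Equation (11) gives 1.0405.

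For $r_2=0$ the norm is finite at second order, and Appendix A gives $\mathcal N_{\alpha\alpha}=s_0^2\eta^2n_0+2\pi I_0$. Then

$$\kappa r_3=0.47288\,\big[1+0.4142\,\alpha+0.2548\,\alpha^2+\dots\big].$$

The $\alpha^2$ term amounts to 0.011 Å. In Ref. [1], resumming $a_2$ shifts the first-order result by $4.806(3)-4.793(3)=0.013(4)$ Å, in agreement.

At full NLO, Eq. (11) gives 5.849 Å. This is the infinite-cutoff limit that Ref. [1] estimated as 5.7(1) Å.

### B. Trimer radius at N²LO

In a strict expansion, $A_3$ is predicted at LO and NLO and becomes input only at N²LO. Let $d_1=0.1387$ be the first-order term in the bracket of Eq. (12). Let $F_1=0.1245$ and $F_2=0.0098$ be the first- and second-order terms in the bracket of Eq. (1).

The input value of $A_3$ is 1.2099 times its LO value. This fixes the second-order correction to $A_3$ as $d_2=0.2099-d_1=0.0712$. Therefore

$$
r_3=r_3^{\rm LO}\big[1+(d_1+F_1)+(d_2+d_1F_1+F_2)\big]=4.630\ \text{Å}\times(1+0.263+0.098).\tag{19}
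$$

Table I collects the results. Truncation errors follow the prescription of Ref. [1], with expansion parameter $\kappa r_2/\sqrt6=0.31$.

**Table I.** Radius (Å) and ANC (Å$^{-1/2}$) of the ⁴He trimer ground state. An asterisk marks input. The last column uses Eq. (1) with the LM2M2 value of $A_3$ at every order.

| | $r_3$, Ref. [1] | $r_3$, Eq. (19) | $A_3$ | $r_3$, Eq. (1) |
|---|---|---|---|---|
| LO | 4.605(4) ± 1.8 | 4.630 ± 1.9 | 0.464 | 5.60 |
| NLO | 5.7(1) ± 0.6 | 5.849 ± 0.6 | 0.529 | 6.30 |
| N²LO | – | **6.30 ± 0.2** | 0.562 (*) | 6.35 |
| LM2M2 [5] | | 6.326 | 0.562 | 6.326 |

The successive corrections in Eq. (19) are 26% and 10%, close to the expected 31% and 9%. The two ways of organizing the N²LO result differ by 0.05 Å and bracket the LM2M2 value.

Most of the N²LO shift in Eq. (19) is carried by the new datum, through $d_2$. The prediction being tested is the relation between $r_3$ and $A_3$. For LM2M2 the bracket of Eq. (1) should equal 1.129, and the theory gives 1, 1.124, and 1.134 at successive orders. Convergence is fast because the linear range corrections to the radius and the ANC, $0.5954\,\rho$ and $0.5961\,\rho$, almost cancel.

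Agreement better than 1% should not be overinterpreted. An independent value $A_3=0.567$ Å$^{-1/2}$, also listed in Ref. [5], would raise the radius by about 0.05 Å.

## VI. Summary and outlook

We have solved the three-boson bound-state problem through second order in $1/(\kappa a_2)$ and $\kappa r_2$. The NLO radius, previously obtained by cutoff extrapolation, is given in closed form by Eq. (11). At N²LO the radius obeys the universal relation (1), in which the one additional three-body datum required at this order is the ANC. For ⁴He, the expansion around unitarity then reproduces the potential-model radius at the percent level.

These results are order-by-order statements in the EFT, and the truncation errors are estimates rather than bounds. The tetramer results of Ref. [1] are not improved here.

Equation (5) gives the higher hyperradial moments from the same wave function. The counting of Sec. IV also indicates that extending Eq. (1) to N³LO requires only two-body information.

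## Appendix A: Evaluation of the second moment

Split the kernel as

$$
\sigma(s,s')=M(s)\,e(s,s')+M(s')\,e(s',s),\qquad e(s,s')=\frac{\pi P\,s\coth(\pi s/2)}{z-z'} .
$$

Each factor $M$ cancels a factor $1/M$ in the wave function, so we need the action of $V$ on $e$.

**Two identities.** Write $\delta f(t)=[f(t+i)-f(t-i)]/2i$. For an even polynomial $\Pi$,

$$
\mathrm{PV}\!\int_{t=0}^{\infty}\frac{\delta\Pi(t)\,dz(t)}{[z(t)-z'][z(t)+1+z]}=j(s,s')\,\big[\Pi(s)-\mathrm{Re}\,\Pi(s'+i)\big].\tag{A1}
$$

To prove this, extend the integral to the whole real line. The factor multiplying $\delta\Pi$ has period $2i$, so the two terms of $\delta\Pi$ combine into a contour around the strip $|\mathrm{Im}\,t|\le1$. The poles at $\pm s$ lie inside the strip, and those at $\pm s'\pm i$ lie on its boundary and count half. Their residues give Eq. (A1).

The polynomial with $\delta\Pi=tP(t,s')$ is

$$
\Pi=\frac{(t^2-s'^2)^3+17t^4+(79+18s'^2)\,t^2}{144}.
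$$

Let $\Delta=s^2-s'^2$. Equations (4) and (A1) then give

$$
e[\mathrm{sech}\,\xi\,S_s,S_{s'}]=ju,\qquad u=\frac{\Delta^3+17\Delta^2+(79+52s'^2)\Delta+108s'^2+63}{144}.
$$

Applying $\mathcal D$ directly, with $z(s\pm i)=-1-z$, gives

$$
e[\cosh\xi\,S_s,S_{s'}]=jw,\qquad w=\mathrm{Im}\big[(s+i)P(s+i,s')\big]=\frac{9+14s^2+10s'^2+5s^4-6s^2s'^2+s'^4}{24}.
$$

The symmetric combinations are

$$
U\equiv u(s,s')+u(s',s)=\frac{7+6(s^2+s'^2)-\Delta^2}{8},
$$

$$
W\equiv w(s,s')+w(s',s)-2Q=\frac{1+s^2+s'^2}{2}.
$$

For the norm, $P$ and $Q$ are replaced by 1. Then $u=1/2$ and $w=1$, so $U=1$ and $W=0$.

**First order.** Since $M(s_0)=0$, we have $\mathcal S_\alpha=j_0U_0$ and $\mathcal S_\rho=j_0W_0$, and likewise for $\mathcal N$. This is Eq. (10).

**Order $\alpha^2$.** Here and below, $j$, $Q$, $U$, and $W$ inside averages have arguments $(s,s_0)$. The two contributions are

$$
2\sigma[\psi_{\alpha\alpha},S_{s_0}]=2\langle j\,u(s,s_0)\rangle,\qquad
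\sigma[\psi_\alpha,\psi_\alpha]=2\langle j\,u(s_0,s)\rangle+s_0^2\eta^2\sigma_0 .
$$

The last term arises because, after splitting $\sigma$, one pair of principal values must be reordered. The Poincaré–Bertrand formula [16] then adds $\pi^2(\mathrm{Res}\,b)^2\sigma_0$, and the residue of $b$ at $s_0$ is $s_0\eta/\pi$.

The sum is $s_0^2\eta^2\sigma_0+2\langle jU\rangle$, which is Eq. (15). Setting $U=1$ and replacing $\sigma_0$ by $n_0$ gives $\mathcal N_{\alpha\alpha}$.

**Order $\alpha\rho$.** The three contributions are

$$
\begin{aligned}
2\sigma[\psi_{\alpha\rho},S_{s_0}]&=\mu_1\dot\sigma_0/\dot M_0-2c_0\mu_2E_1+2\langle j\,w(s,s_0)\rangle,\\
2\sigma[\psi_\alpha,\psi_\rho]&=-2c_0\,\mathrm{Im}(\mu E_2)+2\langle j\,w(s_0,s)\rangle,\\
-4(Qj)[\psi_\alpha,S_{s_0}]&=-4\langle jQ\rangle,
\end{aligned}
$$

where

$$
E_1=\mathrm{FP}\!\int_0^\infty\frac{sP(s,s_0)\,dz}{(z-z_0)^2},\qquad
E_2=\int_0^\infty\frac{sP(s,s_+)\,dz}{(1+z+z_0)^2}.
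$$

We integrate by parts and use the contour argument above. For an odd polynomial $\Omega$, it gives

$$
\int_0^\infty\frac{\delta\Omega\,ds}{1+z+z_0}=\frac{2\Omega(s_0)}{\sinh\pi s_0},\qquad
\mathrm{PV}\!\int_0^\infty\frac{\delta\Omega\,ds}{z-z_0}=-\frac{2\,\mathrm{Re}\,\Omega(s_+)}{\sinh\pi s_0}.
$$

Taking $\Omega=d\Pi/dt$, we obtain

$$
E_1=-\frac{2s_0(5s_0^2-1)}{9\sinh\pi s_0},\qquad E_2=\frac{2s_0(8+5s_0^2+3is_0)}{9\sinh\pi s_0}.
$$

The averages combine to $2\langle jW\rangle$. Using $c_0/\sinh\pi s_0=1/(2z_0)$, the total is Eq. (16).

**Order $\rho^2$.** Only discrete modes occur. The coefficient is

$$\mathcal S_{\rho\rho}=2\sigma[\psi_{\rho\rho},S_{s_0}]+\sigma[\psi_\rho,\psi_\rho]-4(Qj)[\psi_\rho,S_{s_0}].$$

At the required shifted arguments, the zeros of $P$ and $Q$ cancel the poles of $n$ and $j$. The limits are

$$
\sigma(s,s)=\frac{4(1+s^2)\dot\lambda(s)}{3\sinh\pi s},\qquad
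\sigma(s_{++},s_0)=\frac{2is_0s_{++}^2}{3\nu z_0},
$$

$$
\sigma(s_+,s_+^*)=\frac{8(1+s_0^2)\,\mathrm{Im}\,\lambda(s_+)}{3\sinh\pi s_0},\qquad
(Qj)(s_+,s_0)=-\frac{2is_0s_+}{\sinh\pi s_0}.
$$

Inserting them, together with Eqs. (9) and (13), gives Eq. (17).

## Appendix B: The remaining integrals

All integrands are even and decay exponentially. Apart from poles at $\pm s_0$, they are analytic for $|\mathrm{Im}\,s|<1$. The integrals were evaluated by hand with the midpoint rule, using the step $\ell=s_0/2$ and nodes $s=(k+\frac12)\ell$.

This grid is symmetric about $s_0$, so simple poles are automatically treated as principal values. The discretization error is governed by $e^{-2\pi/\ell}\approx4\times10^{-6}$. For $G$, the double pole has coefficient $1/(\pi c_0\dot M_0)$, and $\pi^2/\ell$ times this coefficient must be subtracted from the sum.

Table II lists the first nodes. The sums were continued to at least $k=11$, and the remaining tails, which are nearly geometric, were added.

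**Table II.** Values entering the quadratures.

| $s$ | $z$ | $T/M$ | $b$ | $\mathcal D[1/M]$ | $h$ |
|---|---|---|---|---|---|
| 0.25156 | 0.16444 | −1.80152 | −0.02005 | 0.45548 | −0.0016 |
| 0.75468 | 2.20008 | −3.58154 | −0.65963 | 0.57670 | 0.0456 |
| 1.25780 | 12.5080 | 2.40854 | 2.25359 | 0.54407 | 0.4156 |
| 1.76092 | 62.668 | 0.53349 | 1.39119 | 0.33261 | 1.0830 |
| 2.26404 | 306.36 | 0.20861 | 1.18384 | 0.17020 | 1.7447 |
| 2.76715 | 1490.2 | 0.09524 | 1.09055 | 0.08478 | 2.3379 |
| 3.27027 | 7240.9 | 0.04656 | 1.04564 | 0.04274 | 2.8872 |
| 3.77339 | 35177 | 0.02363 | 1.02344 | 0.02191 | 3.4137 |
| 4.27651 | 170887 | 0.01227 | 1.01223 | 0.01141 | 3.929 |

The results are

$$
\langle T\rangle=0.7606,\quad J=1.5962,\quad K=1.1767,\quad L=0.8477,\quad G=-0.3444,
$$

$$
I_0=0.03235,\qquad I_1=0.08506,\qquad I_2=0.1138 .
$$

As a test of the grid, shifting the contour gives the exact value

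$$
\big\langle M\,\mathcal D[1/M]\big\rangle=\frac{\pi\coth\pi s_0}{2\dot M_0}-\frac{\ddot M_0}{2\dot M_0^2}-1=0.58381,
$$

while the quadrature gives 0.58380.
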